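# ELLIPTICITY FORCES HYPERBOLICITY:

Claude

*Autonomous unpublished manuscript*

# MONGE-AMPÈRE OPERATORS IN GEOMETRIC POTENTIAL THEORY

**ABSTRACT**

Every closed set $\mathbf G$ of $p$-planes in $\mathbb R^N$ has a potential theory, but few of these theories are known to come from an operator of Monge-Ampère type. We determine what such an operator has to be. If $\mathbf G$ has any smooth degenerate elliptic operator with non-zero Taylor series at the origin, then it has a canonical one which is Gårding hyperbolic. Like the Lagrangian operator of Harvey and Lawson, this operator is a product of traces over planes of $\mathbf G$. The proof rests on a maximum principle for complex solutions of the eikonal equation.

We then show that no such operator exists in special Lagrangian ($n\ge 3$), associative, coassociative or Cayley geometry. Among the unitary orbits of real planes in $\mathbb C^n$, only lines, hyperplanes, complex subspaces and Lagrangian planes have one.

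**TABLE OF CONTENTS**

1. Introduction.
2. Operators for a Geometric Subequation.
3. From Smooth Operators to Polynomials.
4. The Eikonal Equation and Real Roots.
5. The Monge-Ampère Operator of a Geometry.
6. Minors and Four Basic Examples.
7. Calibrated Geometries.
8. Unitary Geometries.

## 1. Introduction.

This paper addresses the question of which geometric potential theories possess an operator of Monge-Ampère type. A closed set $\mathbf G$ of $p$-planes in $\mathbb R^N$ determines the convex cone

$$\mathcal P(\mathbf G)=\{A\in \mathrm{Sym}^2(\mathbb R^N):\ \mathrm{tr}(A|_W)\ge 0\ \text{ for all } W\in\mathbf G\},\tag{1.1}$$

and with it a class of plurisubharmonic functions. Real lines give convex functions, and complex lines give classical pluripotential theory. In both cases a determinant cuts out the boundary of the cone, and much of the analysis depends on this.

Each calibration also provides a set $\mathbf G$ [HL₂]. However, no substitute for the determinant has been found in special Lagrangian, $G_2$ or $\mathrm{Spin}(7)$ geometry. The survey of Harvey and Payne [HP, §1] draws attention to the scarcity of natural smooth operators in calibrated geometry. It records two new polynomial operators to have come out of the theory: the $p$-fold sum operator and the Lagrangian one.

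The latter, constructed by Harvey and Lawson in [HL₅], is our model. They put the skew-hermitian part of $A$ in canonical form, single out $2^n$ Lagrangian planes, and multiply the traces of $A$ over these planes:

$$\mathrm M_{\rm Lag}(A)=\prod_{\pm}(\mu\pm\lambda_1\pm\cdots\pm\lambda_n).\tag{1.2}$$

This product is a polynomial in $A$. It is hyperbolic in Gårding's sense, and its least factor is the least trace. One might take this for an accident of the unitary group, and hope for operators of some other kind in other geometries.

Our main result (Theorem 5.2) says that there is no other kind. Let $\mathbf G$ be any closed set, with no smoothness or symmetry assumed. Suppose that some smooth function vanishes on $\partial\mathcal P(\mathbf G)$, is degenerate elliptic on $\mathcal P(\mathbf G)$, and is not flat at the origin. *Then $\mathcal P(\mathbf G)$ is the Gårding cone of a canonical hyperbolic polynomial $\mathrm M_{\mathbf G}$, and*

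$$\mathrm M_{\mathbf G}(A)=\prod_{k=1}^d \mathrm{tr}(A|_{W_k})\tag{1.3}$$

*for planes $W_k\in\mathbf G$ depending on $A$.* The same conclusion holds if some polynomial, elliptic or not, vanishes on the boundary of the cone and is positive inside. Concavity and the existence of branches therefore come for free. For general convex subequations this is false (Remark 2.6).

The reason is that all the projections onto $p$-planes have the same trace and the same length. The least trace consequently solves the eikonal equation. Its algebraic conjugates, which play the part of the other factors in (1.2), solve it too. In Section 4 a maximum principle shows that they are real.

Sections 6 through 8 decide the existence question for the classical geometries. The answer is negative for the special Lagrangian ($n\geq3$), associative, coassociative and Cayley calibrations (Theorem 7.1). This settles it for every parallel calibration with holonomy $\mathrm U(n)$, $\mathrm{SU}(n)$, $\mathrm{Sp}(n)\cdot\mathrm{Sp}(1)$, $G_2$ or $\mathrm{Spin}(7)$ (Theorem 7.3). Among unitary orbits of planes, (1.2) turns out to be the last operator there was to find (Theorem 8.1). Theorem 5.2 also applies to hyperkähler calibrations, but we do not classify those.

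Most earlier work goes in the direction of existence. Besides [HL₃] and [HL₅], there is Alesker's octonionic operator [A]. There are also the determinantal representations of Kobert and Scheiderer [KS] for orbits of polar representations and their polar bodies. In the negative direction, Sanyal, Sottile and Sturmfels [SSS] showed that the convex hull of a Grassmannian need not be a spectrahedron. Obstructions to spectrahedrality exclude only determinants, and a Gårding cone need not be a spectrahedron [O]. We know of no earlier theorem which derives hyperbolicity of these cones from positivity alone.

Several ingredients are borrowed. Localization of a polynomial, and the sign argument on Puiseux exponents in Section 4, are standard in the theory of hyperbolic polynomials [ABG]. Complex solutions of the eikonal equation are familiar in optics [F]. Formula (1.3) is related to the description of dual hyperbolicity cones in [PSW]. Example 6.4 is in the spirit of the comass computations of [DH].

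## 2. Operators for a Geometric Subequation.

Throughout, $0<p<N$, and $\mathbf G$ is a non-empty closed subset of the Grassmannian of unoriented $p$-planes in $\mathbb R^N$. Let $P_W$ denote orthogonal projection onto $W$. We write $\mathrm{tr}_WA=\mathrm{tr}(AP_W)$ and set

$$\lambda_{\mathbf G}(A)=\min_{W\in\mathbf G}\mathrm{tr}_WA .\tag{2.1}$$

This function is continuous, and $\lambda_{\mathbf G}(A+tI)=\lambda_{\mathbf G}(A)+pt$. Hence $\mathrm{Int}\,\mathcal P(\mathbf G)=\{\lambda_{\mathbf G}>0\}$ and $\partial\mathcal P(\mathbf G)=\{\lambda_{\mathbf G}=0\}$.

There are three things one might ask of an operator.

**Definition 2.1.** An **operator for $\mathbf G$** is a function $g$ on $\mathcal P(\mathbf G)$ which vanishes on $\partial\mathcal P(\mathbf G)$ and is degenerate elliptic:

$$g(A+P)\ge g(A)\qquad\text{for all } A\in\mathcal P(\mathbf G)\text{ and } P\ge0.\tag{2.2}$$

It has **finite type at** $A_0\in\partial\mathcal P(\mathbf G)$ if, near $A_0$, it is the restriction of a $C^\infty$ function whose Taylor series at $A_0$ is not zero.

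An operator is non-negative, since each point of the cone is a boundary point plus $tI$ with $t\ge0$. A non-zero operator which is polynomial, or real analytic near the cone, has finite type at every boundary point.

**Definition 2.2.** A **defining polynomial for $\mathbf G$** is a real polynomial which vanishes on $\partial\mathcal P(\mathbf G)$ and is positive on $\mathrm{Int}\,\mathcal P(\mathbf G)$. It need not be homogeneous or elliptic.

**Definition 2.3.** A **Gårding polynomial for $\mathbf G$** is a homogeneous defining polynomial $g$ such that $t\mapsto g(A+tI)$ has only real roots for every $A$.

In this last case $\mathcal P(\mathbf G)$ is the closed Gårding cone of $g$. By Gårding's theory ([Gå], [HL₄]), $g^{1/\deg g}$ is concave on this cone, and $g(A+B)\ge g(A)$ for $A,B$ in it. Since the cone contains every $P\ge0$, a Gårding polynomial is an operator.

**Example 2.4.** Let $\mathbf G$ consist of the $k$-dimensional $K$-subspaces of $K^n$, where $K=\mathbb R,\mathbb C$ or $\mathbb H$. Let $\mu_1,\dots,\mu_n$ be the eigenvalues of the $K$-hermitian part of $A$. Then
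$$\prod_{i_1<\dots<i_k}(\mu_{i_1}+\dots+\mu_{i_k})$$
is a Gårding polynomial for $\mathbf G$ (cf. [HL₃]). By [HL₅, §5], the product (1.2) is one for the set $\mathrm{LAG}$ of Lagrangian planes. There $\mu=\frac12\mathrm{tr}A$, and the $\pm\lambda_j$ are the eigenvalues of $\frac12(A+JAJ)$.

**Remark 2.5. (Some condition like finite type is needed).** Every $\mathbf G$ has the non-smooth operator $\lambda_{\mathbf G}$. It also has the operator
$$g(A)=\int_{\{P>0,\ A-P\in\mathcal P(\mathbf G)\}}e^{-\mathrm{tr}P-\mathrm{tr}P^{-1}}\,dP .$$
This is the convolution of a bounded function with a Schwartz function, so it is $C^\infty$. It is positive inside the cone, but flat along the whole boundary.

**Remark 2.6. (Non-geometric cones).** On $\mathrm{Sym}^2(\mathbb R^2)$ put $t=\mathrm{tr}A$, $x=a_{11}-a_{22}$ and $y=2a_{12}$. The convex cone $\{t\ge(x^4+y^4)^{1/4}\}$ contains every $P\ge0$. By Hölder's inequality, $t^4-x^4-y^4$ is elliptic on it. This polynomial is irreducible and has non-real roots in $t$, so the cone is not a Gårding cone.

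## 3. From Smooth Operators to Polynomials.

For $A_0\in\partial\mathcal P(\mathbf G)$ let
$$\mathbf G_{A_0}=\{W\in\mathbf G:\mathrm{tr}_WA_0=0\}.$$
Note that $\mathbf G_0=\mathbf G$.

**Lemma 3.1.** *Suppose an operator $g$ for $\mathbf G$ has finite type at $A_0$. Then the lowest non-zero homogeneous term $q$ of its Taylor series at $A_0$ is a defining polynomial for $\mathbf G_{A_0}$.*

**Proof.** Write $\mathbf H=\mathbf G_{A_0}$ and $k=\deg q$. Then $\epsilon^{-k}g(A_0+\epsilon B)\to q(B)$ locally uniformly as $\epsilon\downarrow0$. We also have

$$\epsilon^{-1}\lambda_{\mathbf G}(A_0+\epsilon B)\ \longrightarrow\ \lambda_{\mathbf H}(B).\tag{3.1}$$

Indeed, the left side is at most $\lambda_{\mathbf H}(B)$. It is at least $\mathrm{tr}_{W_\epsilon}B$, where $W_\epsilon$ is a minimizing plane for $A_0+\epsilon B$. Since $\mathrm{tr}_{W_\epsilon}A_0=O(\epsilon)$, these planes accumulate only on $\mathbf H$.

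Suppose $\lambda_{\mathbf H}(B)=0$, and put
$$B_\epsilon=B-(p\epsilon)^{-1}\lambda_{\mathbf G}(A_0+\epsilon B)\,I.$$
Then $B_\epsilon\to B$ and $A_0+\epsilon B_\epsilon\in\partial\mathcal P(\mathbf G)$. Hence $q(B)=0$.

Suppose $\lambda_{\mathbf H}(B)>0$. Then $A_0+\epsilon B\in\mathcal P(\mathbf G)$ for small $\epsilon$. Hence $0\le q(B)\le q(B+P)$ for all $P\ge0$. If $q$ vanished at such a point $B$, it would vanish at $B-P$ for all small $P>0$. These points form an open set, which is impossible since $q\ne0$. ∎

## 4. The Eikonal Equation and Real Roots.

In this section $a\cdot b$ denotes the complex bilinear extension of the inner product on $\mathbb R^m$.

**THEOREM 4.1.** *Let $f(t,\xi)$ be a real homogeneous polynomial on $\mathbb R\times\mathbb R^m$ without repeated factors. Assume that:*

*(i) $f$ divides $f_t^2-\nabla_\xi f\cdot\nabla_\xi f$, and*

*(ii) $f(t,\xi)\neq0$ whenever $t>|\xi|$.*

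*Then for each $\xi\in\mathbb R^m$, all the roots of $t\mapsto f(t,\xi)$ are real.*

The idea is to write a root over the unit sphere as $t=\cos\theta$. Then $\theta$ behaves like a distance function, and $w=\theta^2$ satisfies $\nabla w\cdot\nabla w=4w$. At a maximum of $\mathrm{Im}\,w$ the gradient of $w$ is real, and so $w$ is real. Some care is needed because the maximum may occur at a multiple root.

**Proof.** By (ii) we may normalize $f$ to be monic in $t$, of degree $d$. Its discriminant $\Delta(\xi)$ with respect to $t$ is then a non-zero polynomial.

*Step 1. An extremal root.* The set
$$Z=\{(t,\xi)\in\mathbb C\times S^{m-1}: f(t,\xi)=0\}$$
is compact and invariant under $t\mapsto\bar t$. By (ii) and homogeneity, it has no point with $t$ real and $t<-1$.

For non-real $t$, let $\theta(t)$ be the solution of $\cos\theta=t$ with $0<\mathrm{Re}\,\theta<\pi$. It is holomorphic in $t$ and is not real. Therefore
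$$h(t)=\mathrm{Im}\,\theta(t)^2=2\,\mathrm{Re}\,\theta(t)\ \mathrm{Im}\,\theta(t)$$
is non-zero, and $h(\bar t)=-h(t)$. When $t$ tends to a point of $[-1,\infty)$, each limit of $\theta(t)$ is real or purely imaginary. Thus $h$, extended by zero on $[-1,\infty)$, is continuous on $Z$.

Suppose the theorem fails. Then $h$ has a positive maximum on $Z$, attained at a point $(t_0,\xi_0)$ with $t_0$ non-real. Put $w_0=\theta(t_0)^2$, so that

$$\mathrm{Im}\,w_0>0.\tag{4.1}$$

*Step 2. The equation.* Let $T(\xi)$ be a local holomorphic simple root of $f$, with $\xi\in\mathbb C^m$ near $\xi_0$ and $T$ near $t_0$. Then $\nabla T=-\nabla_\xi f/f_t$. Hypothesis (i) and Euler's identity give
$$\nabla T\cdot\nabla T=1,\qquad \xi\cdot\nabla T=T.$$
Consequently $\tau=T/\sqrt{\xi\cdot\xi}$ satisfies $\nabla\tau\cdot\nabla\tau=(1-\tau^2)/(\xi\cdot\xi)$. Since $\theta'(\tau)^2=(1-\tau^2)^{-1}$, the function $w=\theta(\tau)^2$ satisfies

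$$\nabla w\cdot\nabla w=\frac{4w}{\xi\cdot\xi}.\tag{4.2}$$

If $\xi$ is real, then $(\tau,\xi/|\xi|)\in Z$, and so

$$\mathrm{Im}\,(w-w_0)\le0.\tag{4.3}$$

*Step 3. A Puiseux expansion.* Write $\Delta(\xi_0+s\eta)=s^k(\Delta_k(\eta)+O(s))$ with $\Delta_k\not\equiv0$. Choose a real $\eta_0$ with $\Delta_k(\eta_0)\ne0$. There are a ball $B\subset\mathbb C^m$ about $\eta_0$ and a $\delta>0$ such that
$$\Delta(\xi_0+s\eta)\neq0\qquad\text{for }\eta\in B,\ \ 0<|s|<\delta.$$
Over this set the roots of $f$ form an unbranched $d$-sheeted covering. It becomes trivial after the substitution $s=r^\ell$ with $\ell=d!$.

The roots are then $d$ bounded holomorphic functions of $(\eta,r)$, and they extend across $r=0$. There they are roots of $f(\cdot,\xi_0)$, and hence independent of $\eta$. One of them takes the value $t_0$. For this root, at the point $\xi=\xi_0+r^\ell\eta$,

$$w=w_0+\sum_{j\ge1}c_j(\eta)\,r^j,\tag{4.4}$$

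where the $c_j$ are holomorphic on $B$.

We claim that $c_j\equiv0$ for $j<\ell$, and that $c_\ell(\eta)$ is real for real $\eta$. Let $1\le j\le\ell$, and suppose the earlier coefficients vanish. Take $\eta$ real and $r=\rho\zeta$, where $\rho>0$ and $\zeta^{2\ell}=1$. Then $\xi$ is real. Dividing (4.3) by $\rho^j$ and letting $\rho\to0$ gives
$$\mathrm{Im}\big(c_j(\eta)\zeta^j\big)\le0 .$$
The sum of $\zeta^j$ over all the $2\ell$-th roots of unity is zero, so each of these inequalities is an equality. Taking $\zeta=1$ shows that $c_j(\eta)$ is real. If $j<\ell$, then taking $\zeta=e^{\pi i/\ell}$ shows that $c_j(\eta)=0$ for real $\eta$, and hence for all $\eta$. The claim follows by induction.

*Step 4. Conclusion.* For $r\neq0$ the root is simple, and $\nabla_\xi w=r^{-\ell}\nabla_\eta w$. At $\eta=\eta_0$ this tends to the real vector $\nabla c_\ell(\eta_0)$ as $r\to0$. Passing to the limit in (4.2) gives
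$$4w_0=|\nabla c_\ell(\eta_0)|^2\in\mathbb R .$$
This contradicts (4.1). ∎

## 5. The Monge-Ampère Operator of a Geometry.

We first choose coordinates suited to Theorem 4.1. Identify $\mathbb R^m$ with the traceless symmetric matrices, with inner product $\langle A,B\rangle=\mathrm{tr}(AB)$. The matrices $P_W-\frac pNI$ all have the same length $\rho=\sqrt{p(N-p)/N}$. Put
$$x_W=\rho^{-1}\big(P_W-\tfrac pNI\big)\in S^{m-1},\qquad A=\tfrac tpI+\rho^{-1}\xi .$$
Then

$$\mathrm{tr}_WA=t+\langle\xi,x_W\rangle .\tag{5.1}$$

Set $\lambda(\xi)=\min_{W\in\mathbf G}\langle\xi,x_W\rangle$. The boundary of $\mathcal P(\mathbf G)$ is the graph $t=-\lambda(\xi)$. Its interior contains the round cone $t>|\xi|$.

**Lemma 5.1.** *Suppose an irreducible real polynomial $f(t,\xi)$ vanishes on the graph $t=-\lambda(\xi)$ over a non-empty open set $\Omega\subset\mathbb R^m$. Then $f$ divides every polynomial $g$ which vanishes on this piece of the graph.*

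**Proof.** The polynomial $f$ must involve $t$. If it did not divide $g$, the two would be coprime in $\mathbb R(\xi)[t]$. The ideal $(f,g)$ would then contain a non-zero polynomial in $\xi$ alone. That polynomial would vanish on $\Omega$, which is impossible. ∎

**THEOREM 5.2.** *For any non-empty closed set $\mathbf G$ of $p$-planes, the following are equivalent.*

*(1) $\mathbf G$ has an operator of finite type at the origin.*

*(2) $\mathbf G$ has a defining polynomial.*

*(3) $\mathbf G$ has a Gårding polynomial.*

*When these hold, the ideal of polynomials vanishing on $\partial\mathcal P(\mathbf G)$ has a unique generator $\mathrm M_{\mathbf G}$ with $\mathrm M_{\mathbf G}(I/p)=1$. It has these properties.*

*(a) It is a Gårding polynomial for $\mathbf G$, say of degree $d$.*

*(b) For each $A$ there are planes $W_1,\dots,W_d\in\mathbf G$ such that*
$$\mathrm M_{\mathbf G}(A+sI)=\prod_{k=1}^d\mathrm{tr}_{W_k}(A+sI)\qquad\text{for all } s.$$

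*(c) It is invariant under every orthogonal transformation which preserves $\mathbf G$.*

**Proof.** We saw in Section 2 that (3) implies (1). Lemma 3.1, with $A_0=0$, shows that (1) implies (2). Assume (2), and let $g$ be a defining polynomial.

Consider the irreducible real factors of $g$. Let $f_1,\dots,f_r$ be the distinct ones that vanish on the graph of $-\lambda$ over some non-empty open set. Each factor of $g$ vanishes on the graph over a closed set, and these finitely many closed sets cover $\mathbb R^m$. Their interiors therefore have dense union. It follows that
$$\mathrm M=f_1\cdots f_r$$
vanishes on all of $\partial\mathcal P(\mathbf G)$.

By Lemma 5.1, $\mathrm M$ divides every polynomial which vanishes on $\partial\mathcal P(\mathbf G)$. Since that set is a cone, each homogeneous component of $g$ vanishes on it. Thus $\mathrm M$ divides a non-zero homogeneous polynomial, and so $\mathrm M$ and the $f_j$ are homogeneous. As a factor of $g$, the polynomial $\mathrm M$ has no zero inside the cone. After normalizing so that $\mathrm M(1,0)=1$, it is a defining polynomial. This gives the generator $\mathrm M_{\mathbf G}$, and its uniqueness proves (c).

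Fix $f=f_j$, and an open set $\Omega$ over which $f(-\lambda(\xi),\xi)=0$. Shrink $\Omega$ so that it misses the zeros of the discriminant of $f$. Then $\lambda$ is analytic on $\Omega$, and $\nabla\lambda=\nabla_\xi f/f_t$.

If $W$ is a minimizing plane at $\xi\in\Omega$, then $\langle\,\cdot\,,x_W\rangle-\lambda$ has a minimum at $\xi$. Hence $\nabla\lambda(\xi)=x_W$. Now $|x_W|=1$, and $\lambda(-x_W)=-1$, so that $(1,-x_W)\in\partial\mathcal P(\mathbf G)$. By Lemma 5.1,

$$f\ \text{ divides }\ f_t^2-|\nabla_\xi f|^2\qquad\text{and}\qquad f\ \text{ divides }\ \mathrm M(f_t,-\nabla_\xi f).\tag{5.2}$$

Furthermore, $f$ has no zero with $t>|\xi|$. Theorem 4.1 shows that all its roots are real. This proves (a), and with it (3).

To prove (b), first take $\xi$ where the discriminant of $\mathrm M$ is non-zero. Each root $t=-\Lambda(\xi)$ is a simple real root of some $f=f_j$, and
$$x=\nabla\Lambda(\xi)=\nabla_\xi f/f_t$$
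is a real vector. By (5.2), $|x|=1$ and $\mathrm M(1,-x)=0$. So $(1,-x)$ is not in the interior of the cone. This means that $\langle x,x_W\rangle\ge1$ for some $W\in\mathbf G$, and therefore $x=x_W$. Euler's identity now gives $\Lambda(\xi)=\langle\xi,x_W\rangle$. In view of (5.1), this is (b) for generic $A$. The general case follows from the compactness of $\mathbf G$. ∎

**Definition 5.3.** When the conditions of Theorem 5.2 hold, we say that $\mathbf G$ is **of Monge-Ampère type**.

**Example 5.4.** We have $\mathrm M_{\rm LAG}=\mathrm M_{\rm Lag}$. Indeed, the first polynomial divides the second. On the matrices
$$\tfrac\mu nI+\sum_j\lambda_j(P_{e_j}-P_{Je_j}),$$
the cone $\mathcal P(\mathrm{LAG})$ is given by $\mu\ge\sum|\lambda_j|$ [HL₅, Theorem 3.6]. This cone has $2^n$ facets, so $\deg\mathrm M_{\rm LAG}\ge2^n$. The normalizations agree. Thus every polynomial operator in Lagrangian geometry is a multiple of (1.2).

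**Remark 5.5.** By (c), $\mathrm M_{\mathbf G}(\mathrm{Hess}\,u)$ is defined on any riemannian manifold whose structure group preserves $\mathbf G$.

**Remark 5.6.** The proof that (2) implies (3) used only that the $x_W$ form a compact subset of a sphere. So it applies to the cone of affine functions that are non-negative on any such set, for instance on any orbit of a compact group of orthogonal transformations.

## 6. Minors and Four Basic Examples.

The Monge-Ampère property passes to certain smaller geometries. This reduces the existence question to a few examples in low dimensions.

**Definition 6.1.** Let $U\subset V\subset\mathbb R^N$ be subspaces with $\dim U<p<\dim V$. If the set
$$\mathbf G'=\{W'\subset V\cap U^\perp:\ U\oplus W'\in\mathbf G\}$$
is non-empty, it is called a **minor** of $\mathbf G$. We associate to it the matrix
$$A_{U,V}=P_{V^\perp}-P_U+\tfrac{\dim U}{p}I .$$

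**Lemma 6.2.** *(a) If some operator for $\mathbf G$ has finite type at $A_{U,V}$, then $\mathbf G'$ is of Monge-Ampère type. In particular, if $\mathbf G$ is of Monge-Ampère type, so are all its minors.*

*(b) $\mathbf G$ is of Monge-Ampère type if and only if $\mathbf G^\perp=\{W^\perp:W\in\mathbf G\}$ is.*

**Proof.** (a) We have $\mathrm{tr}_WA_{U,V}\ge0$, with equality exactly when $U\subset W\subset V$. Lemma 3.1 provides a defining polynomial for $\{U\oplus W':W'\in\mathbf G'\}$. Restrict it to the matrices $A$ supported on $V\cap U^\perp$. For these, $\mathrm{tr}_{U\oplus W'}A=\mathrm{tr}_{W'}A$. The restriction is therefore a defining polynomial for $\mathbf G'$.

(b) The linear isomorphism $A\mapsto A'=\frac{\mathrm{tr}A}{N-p}I-A$ satisfies $\mathrm{tr}_{W^\perp}A'=\mathrm{tr}_WA$. So it carries defining polynomials to defining polynomials. ∎

A **trace function** on $\mathbf G$ is a function of the form $W\mapsto\mathrm{tr}_WA$. These form a vector space which contains the constants.

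**Lemma 6.3.** *Let $h_s$, for $s\ge0$, be a linear combination of fixed trace functions with coefficients analytic in $s$. Suppose that*

$$\min_{\mathbf G}h_s=0\ \text{ for } 0\le s\le1,\qquad\text{and}\qquad\min_{\mathbf G}h_s>0\ \text{ for } s>1.\tag{6.1}$$

*Then $\mathbf G$ is not of Monge-Ampère type.*

**Proof.** We have $h_s(W)=\mathrm{tr}_WA(s)$ for an analytic curve $A(s)$. This curve runs along the boundary of $\mathcal P(\mathbf G)$ and then enters the interior. A polynomial which vanishes on the boundary vanishes on the whole curve, so it is not a defining polynomial. ∎

We now verify (6.1) in four cases.

**Example 6.4. (Special Lagrangian planes in $\mathbb C^3$).** These are the planes $W=Q\,\mathbb R^3$ with $Q\in\mathrm{SU}(3)$. Put $S=QQ^t$, which is a symmetric matrix in $\mathrm{SU}(3)$. The matrices in the canonical form of [HL₅] have traces
$$\mathrm{tr}_W(P_{e_j}-P_{Je_j})=\mathrm{Re}\,S_{jj}.$$
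So we have trace functions
$$z=\tfrac12\mathrm{Re}(S_{11}+S_{22}),\qquad b=\tfrac12(1+\mathrm{Re}\,S_{33}).$$
Since $S^{-1}=\bar S$ and $\det S=1$, we have $\bar S_{33}=S_{11}S_{22}-S_{12}^2$. The rows of $S$ are unit vectors. Hence
$$4z^2\le|S_{11}+\bar S_{22}|^2=|S_{11}|^2+|S_{22}|^2+2\,\mathrm{Re}\,S_{12}^2+2\,\mathrm{Re}\,S_{33}\le 4b .$$
Therefore

$$h_s=s^2-2sz+b\ \ge\ (s-z)^2.\tag{6.2}$$

Since $z\le1$, this is positive for $s>1$. If $s=\cos\phi\in[0,1]$, take $Q=\mathrm{diag}(e^{i\phi/2},e^{i\phi/2},e^{-i\phi})$. Then $z=s$ and $b=s^2$, so $h_s=0$. Thus (6.1) holds.

**Example 6.5. (Three-planes in $\mathbb C^3$ containing a complex line).** We take the minor with $U=\mathbb Re_1$ and $V=\mathbb C^3$.

A plane of this kind which contains $e_1$ has an orthonormal basis $a,Ja,v$, with $a,v$ hermitian orthonormal and $e_1=\cos\alpha\,a-\sin\alpha\,v$. Put $w=\sin\alpha\,a+\cos\alpha\,v$. Then the minor consists of the planes
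$$W'=\mathrm{span}\{w,\ \cos\alpha\,Je_1+\sin\alpha\,Jw\},$$
where $w$ is any unit vector in $\mathbb Ce_2\oplus\mathbb Ce_3$ and $\alpha$ is any angle. Consider the trace functions
$$z=2\langle P_{W'}Je_1,Je_3\rangle=\sin2\alpha\,\langle w,e_3\rangle,$$
$$b=1-|P_{W'}e_2|^2=1-\langle w,e_2\rangle^2-\sin^2\alpha\,\langle Jw,e_2\rangle^2 .$$
Then $b\ge\langle w,e_3\rangle^2\ge z^2$ and $z\le1$, so (6.2) holds here as well. For $0\le s\le1$, the choice $\alpha=\pi/4$ and $w=\sqrt{1-s^2}\,e_2+s\,e_3$ gives $h_s=0$. Thus (6.1) holds for this minor.

### Two-planes in $\mathbb R^4$

The other two examples use the identification of oriented 2-planes in $\mathbb R^4$ with $S^2\times S^2$. In Plücker coordinates $\pi_{ij}$ it is given by
$$u=(\pi_{12}+\pi_{34},\ \pi_{13}+\pi_{42},\ \pi_{14}+\pi_{23}),$$
$$v=(\pi_{12}-\pi_{34},\ \pi_{13}-\pi_{42},\ \pi_{14}-\pi_{23}).$$
The reflection $I-2P_W$ is the product of the self-dual and anti-self-dual complex structures given by $u$ and $v$. It follows that each $u_iv_j$ is a trace function.

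**Example 6.6. (Two-planes in $\mathbb C^2$ with Kähler angle $\vartheta$, where $0<\vartheta<\pi/2$).** The Kähler form takes the value $u_1$. After choosing orientations, these planes are given by
$$u=(\cos\vartheta,\ \sin\vartheta\cos\phi,\ \sin\vartheta\sin\phi),$$
with $\phi$ and $v$ arbitrary. So $v_1$, $v_1\cos\phi$ and $v_2\sin\phi$ are trace functions. Set
$$h_s=\sqrt{2+2s^2}-(s+\cos\phi)\,v_1-\sqrt2\,v_2\sin\phi .$$
Its minimum over $v\in S^2$ is
$$\sqrt{2+2s^2}-\sqrt{2+2s^2-(s-\cos\phi)^2}.$$
This is non-negative, and it vanishes exactly when $\cos\phi=s$. Thus (6.1) holds.

**Example 6.7. (Isotropic two-planes in $\mathbb C^3$).** Fix $0<c<1$. We take the minor with $U=0$ and with $V$ spanned by the orthonormal vectors
$$e_1,\quad Je_1,\quad e_2,\quad c\,Je_2+\sqrt{1-c^2}\,e_3 .$$
A plane in $V$ is isotropic when $\pi_{12}+c\,\pi_{34}=0$. This says that $u_1=-\kappa v_1$, where $\kappa=\frac{1-c}{1+c}\in(0,1)$.

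We therefore have trace functions $y=v_1^2=-u_1v_1/\kappa$ and $z=u_2v_2+u_3v_3$. The pair $(y,z)$ fills the region
$$0\le y\le1,\qquad z^2\le(1-\kappa^2y)(1-y).$$
Set $h_s=s^2(1-\kappa^2y)+(1-y)-2sz$. Its minimum over $z$ is
$$\Big(s\sqrt{1-\kappa^2y}-\sqrt{1-y}\Big)^2 .$$
This vanishes for some $y\in[0,1]$ exactly when $s\le1$. Thus (6.1) holds for this minor.

By Lemmas 6.2 and 6.3, none of the geometries in Examples 6.4 through 6.7 is of Monge-Ampère type.

## 7. Calibrated Geometries.

For a calibration $\varphi$ with constant coefficients, let $\mathbf G(\varphi)$ be the set of planes on which $|\varphi|=1$ (see [HL₁]). We write $\omega$ for the Kähler form and $\Omega=dz_1\wedge\dots\wedge dz_n$.

**THEOREM 7.1.** *The special Lagrangian geometry of $\mathbb C^n$ for $n\ge3$, and the associative, coassociative and Cayley geometries, are not of Monge-Ampère type. Consequently, in each of these geometries:*

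*(a) every polynomial vanishing on $\partial\mathcal P(\mathbf G)$ has a zero in the interior, and*

*(b) every operator which is smooth near the origin is flat there.*

**Proof.** We show that Example 6.4 is a minor of each.

First let $\varphi$ be a calibration of degree $n\ge3$ on $\mathbb C^n$ of the form

$$\varphi=\mathrm{Re}\,\Omega+a\,\frac{\omega^{n/2}}{(n/2)!},\tag{7.1}$$

with the second term absent when $n$ is odd. This includes the special Lagrangian case ($a=0$) and the Cayley case ($n=4$, $a=1$). Take
$$U=\mathrm{span}_{\mathbb R}\{e_4,\dots,e_n\},\qquad V=\mathbb C^3\oplus U.$$
Since $U$ lies in the kernel of $\omega|_V$, the second term vanishes on every plane $U\oplus W'\subset V$. The first term equals $\mathrm{Re}(dz_1\wedge dz_2\wedge dz_3)$ on $W'$. The minor is therefore Example 6.4.

On $\mathbb R^7=\mathbb R\oplus\mathbb C^3$ the associative calibration is $dx_0\wedge\omega+\mathrm{Re}\,\Omega$. Take $U=0$ and $V=\mathbb C^3$.

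The coassociative planes are the orthogonal complements of the associative ones. Take $U=\mathbb R$ and $V=\mathbb R^7$. The minor consists of the complements in $\mathbb C^3$ of the special Lagrangian planes, and $J$ carries these to Example 6.4.

The first assertion now follows from Lemma 6.2, and (a) and (b) follow from Theorem 5.2. ∎

One might hope to escape Theorem 7.1 by allowing a singularity at the vertex, as for a homogeneous function which is not a polynomial. This does not help. Recall that the **edge** of $\mathcal P(\mathbf G)$ consists of the matrices whose trace function vanishes identically.

**Proposition 7.2.** *In each of these four geometries there is a point of $\partial\mathcal P(\mathbf G)$, not in the edge, at which no operator has finite type.*

**Proof.** Except for special Lagrangian geometry in $\mathbb C^3$, the matrix $A_{U,V}$ from the proof above is such a point, by Lemma 6.2(a).

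In the remaining case take $A(1)$, where $A(s)$ is the curve with trace function (6.2). Let $g$ be an operator which is smooth near $A(1)$. The function $g(A(s))$ vanishes for $s\le1$. Hence $g(A(1+\delta))=O(\delta^k)$ for every $k$.

By (6.2), $\lambda_{\mathbf G}(A(1+\delta))\ge\delta^2$. So for $0\le P\le\frac{\delta^2}3I$, ellipticity gives
$$0\le g\big(A(1+\delta)-P\big)\le g\big(A(1+\delta)\big).$$
Thus $g=O(\delta^k)$ on a ball of radius $\delta^2/6$ which tends to $A(1)$. Each derivative of $g$ at $A(1)$ is a limit of difference quotients, with step proportional to $\delta^2$, taken inside these balls. Therefore all these derivatives vanish. ∎

A parallel calibration on a riemannian manifold is the same thing as a calibration on one tangent space which is invariant under the holonomy group.

**THEOREM 7.3.** *Let $K$ be one of $\mathrm U(n)$, $\mathrm{SU}(n)$ ($n\ge3$), $\mathrm{Sp}(n)\cdot\mathrm{Sp}(1)$ ($n\ge2$), $G_2$ or $\mathrm{Spin}(7)$, in its standard representation on $\mathbb R^N$. Let $\varphi$ be a $K$-invariant form of comass one and degree $0<p<N$. Then $\mathbf G(\varphi)$ is of Monge-Ampère type if and only if it is a Grassmannian of complex or of quaternionic subspaces.*

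**Proof.** These Grassmannians are of Monge-Ampère type by Example 2.4. For the converse we use the standard list of invariant forms (see [S]).

For $\mathrm U(n)$ the invariant forms are multiples of the powers of $\omega$. By Wirtinger's inequality these calibrate the complex subspaces. For $G_2$ and $\mathrm{Spin}(7)$ they are multiples of the forms treated in Theorem 7.1.

For $\mathrm{Sp}(n)\cdot\mathrm{Sp}(1)$ they are multiples of $(\omega_I^2+\omega_J^2+\omega_K^2)^k$. This form is proportional to the average of $\omega_L^{2k}$ over the 2-sphere of complex structures $L$. By Wirtinger's inequality it is extremal exactly on the quaternionic subspaces.

For $\mathrm{SU}(n)$ there are additional forms only in degree $n$. After a unitary change of coordinates they are
$$\varphi=b\,\mathrm{Re}\,\Omega+a\,\frac{\omega^{n/2}}{(n/2)!},\qquad b\ge0 .$$
For odd $n$ this is the special Lagrangian case. Let $n=2k\ge4$. On a plane with Kähler angles $\vartheta_1,\dots,\vartheta_k$ [HL₁, §II.6], we have
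$$|\varphi|\le b\prod|\sin\vartheta_j|+|a|\prod|\cos\vartheta_j|,\qquad\text{and}\qquad\prod|\sin\vartheta_j|+\prod|\cos\vartheta_j|\le1 .$$
Special Lagrangian planes give $|\varphi|=b$, and complex planes give $|\varphi|=|a|$. So the comass is $\max\{b,|a|\}$. If $b=1$, we are in the case (7.1), which is not of Monge-Ampère type. If $b<|a|=1$, then $|\varphi|=1$ exactly on the complex subspaces. ∎

## 8. Unitary Geometries.

We return to the setting of [HL₅]. Each $\mathrm U(n)$-orbit of real planes in $\mathbb C^n$ defines a potential theory on every almost hermitian manifold, and in particular on every symplectic manifold with a compatible metric.

**THEOREM 8.1.** *A $\mathrm U(n)$-orbit $\mathbf G$ of real $p$-planes in $\mathbb C^n$, with $0<p<2n$, is of Monge-Ampère type if and only if it is one of the following:*

*(1) all real lines,*

*(2) all real hyperplanes,*

*(3) all complex subspaces of a given dimension,*

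*(4) all Lagrangian planes.*

**Proof.** These four are of Monge-Ampère type by Example 2.4.

For the converse, take $W\in\mathbf G$ and put $\omega|_W$ in normal form. This writes $W$ as a hermitian-orthogonal direct sum of complex lines, real lines, and 2-planes with Kähler angle in $(0,\pi/2)$. It also shows that two planes of the same dimension lie in the same orbit exactly when the restrictions of $\omega$ have the same singular values.

Suppose $W=U\oplus W_0$, where $W_0$ is a proper non-zero subspace of a complex subspace $\mathbb C^r$ and $U\perp\mathbb C^r$. By the last remark, the minor of $\mathbf G$ determined by $U$ and $V=U\oplus\mathbb C^r$ is the $\mathrm U(r)$-orbit of $W_0$.

Assume now that $\mathbf G$ is of Monge-Ampère type. By Lemma 6.2 and Example 6.6, no Kähler angle in $(0,\pi/2)$ occurs. So we may write
$$W=\mathbb C^k\oplus\mathbb R^l,\qquad W^\perp=\mathbb C^{k'}\oplus J\mathbb R^l,\qquad k+k'+l=n.$$

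If $l=0$, we have (3).

Let $l=1$. If both $k\ge1$ and $k'\ge1$, we can split off $W_0=\mathbb C\oplus\mathbb R\subset\mathbb C^3$. This is excluded by Example 6.5. Hence $k=0$ or $k'=0$, and we have (1) or (2).

Let $l\ge2$. If $k'\ge1$, we can split off $W_0=\mathbb R^2\subset\mathbb C^3$. This is excluded by Example 6.7. By Lemma 6.2(b), the same argument applied to $\mathbf G^\perp$ excludes $k\ge1$. Hence $k=k'=0$, and we have (4). ∎

**Corollary 8.2.** *The isotropic $p$-planes in $\mathbb C^n$, $n\geq 2$, are of Monge-Ampère type exactly when $p=1$ or $p=n$. The corresponding operators are the real determinant and $\mathrm M_{\rm Lag}$.*
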